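\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \E {\mathbb E}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the sub-additive ergodic theorem]{A short proof of the
sub-additive ergodic theorem for countable amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sub-additive ergodic theorem of Dooley, Golodets
and Zhang. The proof works along every tempered F\o lner sequence of tiles, so
their self-similarity assumption and their other auxiliary hypotheses are not
needed.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's ergodic theorem describes the growth of sums along the orbits of a
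measure preserving transformation. Many quantities of interest, such as the
logarithm of the norm of a matrix product, are only sub-additive. Kingman
\cite{K} showed in 1968 that these too have a growth rate.

\begin{thm}[Kingman]
Suppose that $\vartheta$ preserves a probability measure $\nu$, and that
$f_1, f_2, \dots\in L^1 (\nu)$ obey $f_{n+ m}\le f_n+ f_m\circ \vartheta^n$.
Then $f_n/ n$ converges almost everywhere to an invariant function with values
in $[- \infty, \infty)$.
\end{thm}

Short proofs are available, for instance that of Steele \cite{S}, and Akcoglu
and Krengel \cite{AK} obtained a version for $\Z^m$; see also \cite{Kr}. For
amenable groups, the additive theorem was proved by Lindenstrauss \cite{L} along
all tempered F\o lner sequences. Almost additive families are treated in
\cite{P}, and theorems of Akcoglu--Krengel type for use in homogenization in
\cite{AM}.

Now let a countable amenable group $G$ act on a probability space, preserving
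the measure, and let $\{d_F\}$ be an invariant sub-additive family of integrable
functions indexed by the finite subsets of $G$. The question is whether
\begin{equation} \label{question}
\lim_{n\rightarrow \infty} \frac{1}{|F_n|} d_{F_n} (y)
\end{equation}
exists along a given F\o lner sequence $\{F_n: n\in \N\}$.

The main theorem of Dooley, Golodets and Zhang \cite[Theorem 5.3]{DGZ}, with its
companion \cite[Theorem 5.4]{DGZ}, says that \eqref{question} exists almost
everywhere under three assumptions. Each $F_n$ tiles $G$ along a subgroup
isomorphic to $G$; the sequence satisfies the Tempelman condition; and its late
members can be closely sandwiched between certain unions of translates of an
early one. Further hypotheses give the invariance of the limit, and others give
convergence in $L^1$. We know of no other proof of this theorem.

Their argument follows the scheme of \cite{AK, Kr}: subtract an additive
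minorant, and control the remainder by a maximal inequality. The minorant comes
from one fixed tiling, and so it is invariant only under a subgroup. This is why
one has to work with subgroup actions, return to $F_n$ by sandwiching, and prove
invariance separately.

We keep the scheme, but never fix a tiling. Instead we use a pigeonhole fact:
\emph{from any finite weighted collection of translates of a tile $T$ one can
select disjoint ones carrying at least $1/ |T|$ of the total weight.} Used once,
it gives a minorant which is an ordinary ergodic sum for $G$ itself. Used again,
it gives the maximal inequality. The limit is identified from the start, so its
invariance is automatic and convergence in $L^1$ takes one line. We need no
subgroups, no sandwiching, no ergodic decomposition and no prior theorem on the
convergence of the means. Beyond basic measure theory we quote only the additive
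ergodic theorem, and the case that we use is itself recovered in Remark
\ref{additive-rem}.

The outcome, Theorem \ref{main}, contains all the conclusions of
\cite[Theorems 5.3 and 5.4]{DGZ}, and assumes only that $\{F_n: n\in \N\}$ is a
tempered F\o lner sequence of tiles.

Section \ref{preli} fixes the notation. In Section \ref{prepa} we prove the
pigeonhole fact and the maximal inequality, and in Section \ref{techn} the main
result. In Section \ref{appli} we read off the theorems of \cite{DGZ}, list some
groups to which the result applies, and show that the tiling assumption cannot
simply be omitted.

\section{Preliminaries} \label{preli}

We follow the notation of \cite{DGZ}. Let $G$ be a countable discrete amenable
group with unit $e_G$, and let $\mathcal{F}_G$ be the collection of its
non-empty finite subsets. Amenability means that there is a \emph{F\o lner
sequence} $\{F_n: n\in \N\}\subseteq \mathcal{F}_G$, that is, one with
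$|g F_n\Delta F_n|= o (|F_n|)$ for every $g\in G$. Such a sequence is
\emph{tempered}, with constant $M$, if
$$\Big|\bigcup_{k< n} F_k^{- 1} F_n\Big|\le M |F_n|\quad
\text{for all}\ n\in \N.$$
The \emph{Tempelman condition} is the stronger requirement in which $k< n$ is
replaced by $k\le n$.

A set $T\in \mathcal{F}_G$ is a \emph{tile} if for some $C\subseteq G$ the sets
$T c$, $c\in C$, partition $G$. Equivalently, $(t, c)\mapsto t c$ is a bijection
from $T\times C$ onto $G$. We write $\mathcal{T}_G$ for the set of tiles, and
call a F\o lner sequence \emph{tiling} if all its members are tiles.

For $T\in \mathcal{F}_G$ and finite $F\subseteq G$ put
$$F^{- T}= \{g\in G: T g\subseteq F\}, \qquad
F^{+ T}= \{g\in G: T g\cap F\neq \emptyset\}.$$
These are the intersection and the union of the sets $t^{- 1} F$, $t\in T$.
Hence along any F\o lner sequence
\begin{equation} \label{boundary}
|F_n^{\pm T}\Delta F_n|= o (|F_n|).
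\end{equation}

Throughout, $G$ acts by measure preserving transformations on a probability
space $(Y, \mathcal{D}, \nu)$, and $\mathcal{I}$ is the $\sigma$-algebra of sets
which are invariant modulo $\nu$. We write
$S_F f (y)= \sum_{g\in F} f (g y)$. The additive ergodic theorem is the
following \cite[Theorem 1.2]{L}.

\begin{thm} \label{additive}
Along a tempered F\o lner sequence,
$S_{F_n} f/ |F_n|\rightarrow \E (f| \mathcal{I})$ almost everywhere and in
$L^1$, for every $f\in L^1 (Y, \mathcal{D}, \nu)$.
\end{thm}

By a \emph{family} we mean a collection
$\mathbf{D}= \{d_F: F\in \mathcal{F}_G\}$ of real functions in
$L^1 (Y, \mathcal{D}, \nu)$, with the convention $d_\emptyset= 0$. It is
\begin{enumerate}
\item \emph{$G$-invariant} if $d_{F g} (y)= d_F (g y)$ for all $F$ and $g$;
\item \emph{sub-additive} if $d_{E\cup F}\le d_E+ d_F$ whenever
$E\cap F= \emptyset$;
\item \emph{sup-additive} if $- \mathbf{D}$ is sub-additive.
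\end{enumerate}
Such relations are required almost everywhere. There are only countably many of
them, so after discarding an invariant null set we may use them at every point.
For a sub-additive $G$-invariant family we set
$$d_\infty= \inf_{T\in \mathcal{T}_G} \frac{1}{|T|} \E (d_T| \mathcal{I}),
\qquad
\nu (\mathbf{D})= \inf_{T\in \mathcal{T}_G} \frac{1}{|T|} \int_Y d_T\, d \nu.$$
The function $d_\infty$ is measurable and $G$-invariant. It is bounded above by
$\E (d_{\{e_G\}}| \mathcal{I})$, so its integral exists in $[- \infty, \infty)$.

\section{Preparations} \label{prepa}

In this section we prove two lemmas. The first is the pigeonhole fact. It comes
from averaging over the translates of a tiling, a familiar device; compare the
uniform families of quasi-tilings in \cite{OW, PS}.

\begin{lem} \label{packing}
Let $T\in \mathcal{T}_G$, let $A\subseteq G$ be finite and let
$w: A\rightarrow \R$. Then there is $B\subseteq A$ such that the sets $T b$,
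$b\in B$, are pairwise disjoint and
$$\sum_{b\in B} w (b)\ge \frac{1}{|T|} \sum_{a\in A} w (a).$$
\end{lem}

\begin{proof}
Let the sets $T c$, $c\in C$, partition $G$, and let $\{F_n: n\in \N\}$ be a
F\o lner sequence. The sets $t C$, $t\in T$, also partition $G$, so
$\sum_{t\in T} |t^{- 1} F_n\cap C|= |F_n|$. For each fixed $g\in G$ we have
$|g F_n\cap C|= |F_n\cap C|+ o (|F_n|)$, and therefore
$|g F_n\cap C|/ |F_n|\rightarrow 1/ |T|$.

For $h\in G$ put $B_h= \{a\in A: a h\in C\}$. The sets $T b$, $b\in B_h$, are
pairwise disjoint because the sets $T b h$ are. Moreover,
$$\max_{h\in G} \sum_{b\in B_h} w (b)
\ge \frac{1}{|F_n|} \sum_{h\in F_n} \sum_{b\in B_h} w (b)
= \sum_{a\in A} w (a) \frac{|a F_n\cap C|}{|F_n|}
\longrightarrow \frac{1}{|T|} \sum_{a\in A} w (a),$$
where the maximum is attained because $A$ has finitely many subsets.
\end{proof}

The second lemma is a maximal inequality in the spirit of \cite{AK, Kr} and
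\cite[Lemma 3.5]{DGZ}, with two families in place of one. Working down through
the scales, and using temperedness to count what is lost, is the method of
Lindenstrauss \cite{L} (see also \cite{We}). The translates selected there may
overlap. Lemma \ref{packing} lets us select disjoint ones, as sup-additivity
requires.

\begin{lem} \label{maximal}
Let $\{F_n: n\in \N\}$ be a tempered tiling F\o lner sequence with constant $M$.
Let $\{v_F\}$ be a $G$-invariant family and $\{r_F\}$ a non-negative family such
that
\begin{equation} \label{dominated}
v_{E_1}+ \dots+ v_{E_l}\le r_F\quad
\text{whenever $E_1, \dots, E_l$ are disjoint subsets of $F$.}
\end{equation}
Then, for every $\alpha> 0$,
$$\nu \Big(\sup_{k\in \N} \frac{v_{F_k}}{|F_k|}> \alpha\Big)
\le \frac{1+ M}{\alpha} \liminf_{n\rightarrow \infty}
\frac{1}{|F_n|} \int_Y r_{F_n}\, d \nu.$$
\end{lem}

\begin{proof}
Fix $N, n\in \N$ and $y\in Y$, and put
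$$Z= \Big\{\max_{k\le N} \frac{v_{F_k}}{|F_k|}> \alpha\Big\}, \qquad
H_n= \{g\in G: (F_1\cup \dots\cup F_N) g\subseteq F_n\}.$$
For $k= N, N- 1, \dots, 1$ in turn, define
$$A_k= \Big\{g\in H_n: v_{F_k g} (y)> \alpha |F_k|\ \text{and}\
F_k g\cap \bigcup_{k< j\le N} F_j B_j= \emptyset\Big\},$$
and use Lemma \ref{packing} with $w= 1$ to choose $B_k\subseteq A_k$ such that
the sets $F_k b$, $b\in B_k$, are disjoint and $|A_k|\le |F_k| |B_k|$. All the
chosen sets $F_k b$ are disjoint subsets of $F_n$, so
$\alpha \sum_k |F_k| |B_k|\le r_{F_n} (y)$ by \eqref{dominated}.

If $g\in H_n$ and $g y\in Z$, then $v_{F_k g} (y)> \alpha |F_k|$ for some
$k\le N$. So either $g\in A_k$, or $g\in F_k^{- 1} F_j B_j$ for some $j> k$.
Hence
\begin{align*}
\sum_{g\in H_n} 1_Z (g y)
&\le \sum_{k= 1}^N |A_k|
+ \sum_{j= 1}^N \Big|\bigcup_{k< j} F_k^{- 1} F_j\Big|\, |B_j| \\
&\le (1+ M) \sum_{k= 1}^N |F_k| |B_k|\le \frac{1+ M}{\alpha}\, r_{F_n} (y).
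\end{align*}
Integrating over $y$ gives
$|H_n|\, \nu (Z)\le \frac{1+ M}{\alpha} \int_Y r_{F_n}\, d \nu$. As
$|H_n|/ |F_n|\rightarrow 1$ by \eqref{boundary}, we conclude by letting
$n\rightarrow \infty$ and then $N\rightarrow \infty$.
\end{proof}

\begin{rem} \label{additive-rem}
We use Theorem \ref{additive} only for tiling sequences, and for these it
follows from Lemma \ref{maximal} by the classical density argument. Its
conclusion is clear for bounded invariant functions. It is also clear for
$f= \varphi- \varphi\circ g$ with $\varphi$ bounded, since then
$|S_{F_n} f|\le \|\varphi\|_\infty |g F_n\Delta F_n|$. An $L^2$ function
orthogonal to all functions of the second kind is invariant, so the two kinds
span a dense subspace of $L^2$, and hence of $L^1$. Convergence in $L^1$ passes
to the closure because the operators involved are contractions. Almost
everywhere convergence passes to the closure because Lemma \ref{maximal}, with
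$v_F= r_F= S_F |f|$, gives
$\nu (\sup_n S_{F_n} |f|/ |F_n|> \alpha)\le (1+ M) \|f\|_1/ \alpha$.
\end{rem}

\section{The main result} \label{techn}

We can now state and prove the theorem.

\begin{thm} \label{main}
Let $\mathbf{D}= \{d_F: F\in \mathcal{F}_G\}$ be a sub-additive $G$-invariant
family, and let $\{F_n: n\in \N\}$ be a tempered tiling F\o lner sequence of
$G$.
\begin{enumerate}
\item For $\nu$-a.e. $y\in Y$,
$$\lim_{n\rightarrow \infty} \frac{1}{|F_n|} d_{F_n} (y)= d_\infty (y)
= \inf_{T\in \mathcal{T}_G} \frac{1}{|T|} \E (d_T| \mathcal{I}) (y).$$
In particular, the limit is $G$-invariant.

\item Whether or not $\nu (\mathbf{D})$ is finite,
$$\int_Y d_\infty\, d \nu
= \lim_{n\rightarrow \infty} \frac{1}{|F_n|} \int_Y d_{F_n}\, d \nu
= \nu (\mathbf{D}).$$

\item If $\nu (\mathbf{D})> - \infty$, then $d_\infty$ is integrable and
$d_{F_n}/ |F_n|\rightarrow d_\infty$ in $L^1$.
\end{enumerate}
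\end{thm}

\begin{proof}
As usual we pass to the family $u_F= S_F d_{\{e_G\}}- d_F$, which is
non-negative, sup-additive and $G$-invariant. Put
$$u_\infty= \sup_{T\in \mathcal{T}_G} \frac{1}{|T|} \E (u_T| \mathcal{I}),
\qquad
\gamma= \sup_{T\in \mathcal{T}_G} \frac{1}{|T|} \int_Y u_T\, d \nu.$$
Then $u_\infty= \E (d_{\{e_G\}}| \mathcal{I})- d_\infty$ and
$\gamma= \int_Y d_{\{e_G\}}\, d \nu- \nu (\mathbf{D})$. By Theorem
\ref{additive}, it is enough to prove the corresponding three assertions, with
$u_\infty$ and $\gamma$ in place of $d_\infty$ and $\nu (\mathbf{D})$, for an
arbitrary non-negative sup-additive $G$-invariant family $\{u_F\}$.

We compare $u_F$ with the ergodic sums of the countably many bounded functions
$$f= f_{T, K}= \min \{u_T/ |T|, K\}, \qquad T\in \mathcal{T}_G,\ K\in \N.$$
By monotone convergence,
\begin{equation} \label{sup}
\sup_{T, K} \E (f_{T, K}| \mathcal{I})= u_\infty\ \text{a.e.}, \qquad
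\sup_{T, K} \int_Y f_{T, K}\, d \nu= \gamma.
\end{equation}
Once $T$ and $K$ are chosen we write $F^\pm$ for $F^{\pm T}$. Since $f$ is
bounded, Theorem \ref{additive} and \eqref{boundary} give
\begin{equation} \label{sums}
\frac{1}{|F_n|} S_{F_n^\pm} f\longrightarrow \E (f| \mathcal{I})\quad
\text{a.e.}
\end{equation}

\medskip
\noindent {\bf Step One: the lower bound, and proof of (2)}
\medskip

Let $F\subseteq G$ be finite and let $y\in Y$. Apply Lemma \ref{packing} to
$A= F^-$ and $w (g)= u_{T g} (y)= u_T (g y)$. The selected sets $T b$ are
disjoint subsets of $F$, so sup-additivity and non-negativity give
\begin{equation} \label{minorant}
u_F (y)\ge \sum_{b\in B} u_{T b} (y)
\ge \frac{1}{|T|} \sum_{g\in F^-} u_T (g y)\ge S_{F^-} f (y).
\end{equation}
By \eqref{sums} and \eqref{sup} it follows that
\begin{equation} \label{lower}
\liminf_{n\rightarrow \infty} \frac{u_{F_n}}{|F_n|}\ge u_\infty\quad
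\text{a.e.}
\end{equation}
Using Fatou's lemma, and then the fact that each $F_n$ is a tile, we get
$$\gamma\le \int_Y u_\infty\, d \nu
\le \liminf_{n\rightarrow \infty} \int_Y \frac{u_{F_n}}{|F_n|}\, d \nu
\le \limsup_{n\rightarrow \infty} \int_Y \frac{u_{F_n}}{|F_n|}\, d \nu
\le \gamma.$$
This proves (2).

\medskip
\noindent {\bf Step Two: the upper bound, and proof of (1)}
\medskip

Suppose first that $\gamma< \infty$, and set
$$v_F= u_F- S_{F^+} f, \qquad r_F= u_F- S_{F^-} f.$$
The family $\{v_F\}$ is $G$-invariant because $(F g)^+= F^+ g$, and $r_F\ge 0$
by \eqref{minorant}. To check \eqref{dominated}, let $E_1, \dots, E_l$ be
disjoint subsets of $F$ and let $R= F\setminus \bigcup_i E_i$. A translate of
$T$ inside $F$ either lies inside $R$ or meets some $E_i$; that is,
$F^-\subseteq R^-\cup \bigcup_i E_i^+$. Since $f\ge 0$, applying
\eqref{minorant} to $R$ gives
$$S_{F^-} f\le u_R+ \sum_i S_{E_i^+} f, \qquad \text{while} \qquad
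u_F\ge u_R+ \sum_i u_{E_i}.$$
Subtracting, we obtain $r_F\ge \sum_i v_{E_i}$, as required.

By \eqref{sums}, $(u_{F_n}- v_{F_n})/ |F_n|$ tends almost everywhere to
$\E (f| \mathcal{I})\le u_\infty$. By Step One and \eqref{boundary},
$\int_Y r_{F_n}\, d \nu/ |F_n|$ tends to $\gamma- \int_Y f\, d \nu$. So Lemma
\ref{maximal} yields, for every $\alpha> 0$,
$$\nu \Big(\limsup_{n\rightarrow \infty} \frac{u_{F_n}}{|F_n|}
> u_\infty+ \alpha\Big)
\le \nu \Big(\sup_{n\in \N} \frac{v_{F_n}}{|F_n|}> \alpha\Big)
\le \frac{1+ M}{\alpha} \Big(\gamma- \int_Y f\, d \nu\Big).$$
The left side does not depend on $f$, so it vanishes by \eqref{sup}. Together
with \eqref{lower}, this proves (1) when $\gamma< \infty$.

In general, apply this case to the family $1_{\{u_\infty\le L\}} u_F$, where
$L\in \N$. As $\{u_\infty\le L\}\in \mathcal{I}$, this family is again
$G$-invariant, its $u_\infty$ is $1_{\{u_\infty\le L\}} u_\infty$, and its
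$\gamma$ is at most $L$. Thus (1) holds on $\{u_\infty< \infty\}$. On
$\{u_\infty= \infty\}$ it is contained in \eqref{lower}.

\medskip
\noindent {\bf Step Three: proof of (3)}
\medskip

If $\gamma< \infty$, the non-negative functions $u_{F_n}/ |F_n|$ converge almost
everywhere to $u_\infty$, and their integrals converge to
$\int_Y u_\infty\, d \nu< \infty$. By Scheff\'e's lemma they converge in $L^1$.
\end{proof}

\begin{rem}
Step One has the same outline as the proof of \cite[Theorem 4.1]{DGZ}. The
counterpart of \eqref{minorant} there is taken from \cite{DZ}, and is obtained
only for \emph{bi-invariant} families, that is, those with $d_{g F}= d_{F g}$.
\end{rem}

\section{Direct applications of the main result} \label{appli}

\subsection{The case of self-similar tilings}\

In \cite[Theorem 5.3]{DGZ}, the family $\mathbf{D}$ is sub-additive and
$G$-invariant with $\nu (\mathbf{D})> - \infty$. The F\o lner sequence consists
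of self-similar tiles, and satisfies the Tempelman condition (a) and the
sandwiching condition (b). Such a sequence is in particular tiling and tempered,
so Theorem \ref{main} applies. By Theorem \ref{main}(2), our $\nu (\mathbf{D})$
is the limit of the means, which is its definition in \cite{DGZ}. The four
assertions of that theorem are as follows.
\begin{enumerate}
\item The limit \eqref{question} exists almost everywhere, is integrable, and
has integral $\nu (\mathbf{D})$.
\item If the limit is $G$-invariant, then it equals $d_\infty$.
\item The limit is $G$-invariant if $\mathbf{D}$ is bi-invariant, or strongly
sub-additive, or if $G$ is a product of two of the tiling subgroups at
arbitrarily large scales.
\item The convergence holds in $L^1$ if a sub-sequence of the tilings is
suitably nested.
\end{enumerate}
The first follows from parts (1) and (2) of Theorem \ref{main}, the second and
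third from part (1), and the fourth from part (3). None of the conditions in the
last three is needed. In the same way, parts (1) and (2) give
\cite[Theorem 5.4]{DGZ}, which is the case $\nu (\mathbf{D})= - \infty$. They
also give \cite[Theorem 4.1]{DGZ}, without bi-invariance and with a limit in
place of the superior limit.

\subsection{The case of locally finite, residually finite or solvable groups}\

In $\Z^m$, any increasing sequence of boxes whose side lengths all tend to
infinity is a tempered tiling F\o lner sequence, with $M= 2^m$. If $G$ is the
increasing union of finite subgroups $F_n$, abelian or not, then these form such
a sequence with $M= 1$.

Every countable residually finite amenable group, and every countable solvable
group, has a tiling F\o lner sequence \cite{W0}. Every F\o lner sequence has a
tempered sub-sequence \cite[Proposition 1.4]{L}. So Theorem \ref{main} applies
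to all these groups. Among them is the lamplighter group, in which no F\o lner
sequence satisfies the Tempelman condition \cite{L}.

\subsection{The case of tempered sequences which do not tile}\

It is conjectured in \cite[Remark 3.6]{DGZ} that the maximal inequality for
non-negative sup-additive $G$-invariant families extends to tempered F\o lner
sequences. Lemma \ref{maximal}, with $v_F= r_F$, proves this for tiling
sequences, with constant $1+ M$. For general tempered sequences both the
inequality and the existence of \eqref{question} fail, already for constant
functions on $G= \Z$.

Let $q_n= 4^{n^2}$. Let $k_n= 2^n$ for even $n$ and $k_n= 1$ for odd $n$, and put
$$F_n= \{1, 2, \dots, q_n\}\cup \{q_n, 2 q_n, \dots, k_n q_n\}, \qquad
L_n= k_n q_n= \max F_n.$$
The set $F_n$ is a union of $k_n= o (|F_n|)$ intervals, so the sequence is
F\o lner. It is tempered because $k_n L_{n- 1}\le q_n$, and therefore
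$$\Big|\bigcup_{j< n} (F_n- F_j)\Big|\le |F_n- \{1, \dots, L_{n- 1}\}|
\le |F_n|+ k_n L_{n- 1}\le 2 |F_n|.$$
Since $F_n- F_n\supseteq \{0, \dots, L_n- 1\}$, disjoint translates of $F_n$
have disjoint convex hulls. Hence disjoint translates of $F_n$ lying in an
interval fill at most a fraction $|F_n|/ L_n\le 2/ k_n$ of it.

Fix an even $m\ge 4$. Let $u_F$ be the largest cardinality of a subset of $F$
which is a disjoint union of translates of sets from
$\{F_m, F_{m+ 2}, F_{m+ 4}, \dots\}$. This family of constants is non-negative,
sup-additive and invariant. For even $n\ge m$ we have $u_{F_n}/ |F_n|= 1$. For
odd $n$ the set $F_n$ is an interval, so
$$\frac{u_{F_n}}{|F_n|}\le \sum_{j\ge m} 2^{1- j}= 2^{2- m}.$$
Thus \eqref{question} does not exist for $d_F= - u_F$. Also, taking
$v_F= r_F= u_F$ and $\alpha= 1/ 2$, and letting $m\rightarrow \infty$, we see
that the conclusion of Lemma \ref{maximal} fails for this sequence whatever
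constant replaces $1+ M$.

\end{document}
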